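# On the Second-Order Descriptive Complexity of Vertex Deletion Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vertex deletion problem asks whether removing at most $k$ vertices makes a graph satisfy a fixed sentence. Bannach, Chudigiewitsch, and Tantau classified these problems by the quantifier pattern of a first-order sentence, and asked what happens for existential and for monadic second-order logic. We classify *all* patterns of full second-order logic, with any arities, alternations, and interleaving of the two kinds of quantifiers, on undirected graphs, directed graphs, and arbitrary structures. Eight short patterns and their duals cause NP- or coNP-hardness already for $k=0$. Two more cause W[2]-hardness. Every pattern that avoids these defines only fixed-parameter tractable problems. For $k=0$, this extends the dichotomy of Gottlob, Kolaitis, and Schwentick from existential to full second-order logic. On arbitrary structures we also determine the exact level of the polynomial hierarchy for each hard pattern.

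On undirected graphs without loops the frontier is different. There we classify the patterns whose second-order quantifiers come first, including all existential ones, up to one exceptional family. For that family, which expresses feedback vertex set, we prove a structure theorem that gives tractability for many of its sentences.

## 1 Introduction

Many central problems of parameterized complexity ask how many vertices must be removed from a graph before it has some simple property. A logical description of the property lets us study whole families of such problems at once. *Vertex cover* is deletion to $\forall x\forall y\,(x\not\sim y)$. *Odd cycle transversal* needs a set quantifier. With $\oplus$ for exclusive or, its target property is
$$\phi_{\rm oct}=\exists X\,\forall x\forall y\,\bigl(x\sim y\to (Xx\oplus Xy)\bigr).$$
*Feedback vertex set* can be written with two set quantifiers:
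$$\phi_{\rm fvs}=\forall R\,\exists X\,\forall x\forall y\,\bigl(x\sim y\to((Xx\oplus Xy)\leftrightarrow(Rx\land Ry))\bigr).$$
In a forest these equations are always solvable. If $R$ consists of the two ends of an edge on a cycle, they are not.

First-order targets are well understood. Fomin, Golovach, and Thilikos [9] showed that prefixes $\exists^*\forall^*\exists^*$ give fixed-parameter tractable problems. Bannach, Chudigiewitsch, and Tantau [2] showed that the prefix $\forall\exists\forall$ already gives W[2]-hardness, and they located the tractable cases in parameterized circuit classes. Neither result applies to $\phi_{\rm oct}$ or $\phi_{\rm fvs}$, and [2] proposes existential and monadic second-order logic as the next cases to examine.

Our first question is therefore where the frontier of tractability runs in second-order logic. An answer must include the case $k=0$, which is model checking. Gottlob, Kolaitis, and Schwentick [11] classified model checking on graphs for existential second-order prefixes. To our knowledge, no classification was known for alternating or interleaved prefixes.

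Our second question is whether the kind of input matters. For first-order targets the frontier is the same for *basic graphs* (undirected, without loops), undirected graphs, directed graphs, and arbitrary structures [2].

**Our Contributions.** In a *pattern*, $a$ and $e$ denote first-order quantifiers, while $A_r$ and $E_r$ denote quantifiers over $r$-ary relations. Thus $\phi_{\rm oct}$ has pattern $E_1aa$ and $\phi_{\rm fvs}$ has pattern $A_1E_1aa$. The *dual* of a pattern exchanges universal and existential letters. A pattern is *standard* if its second-order letters come first. Let
$$\begin{aligned}
\mathcal H&=\{E_1ae,\ E_1aaa,\ E_1E_1aa,\ E_2eaa,\ eE_2aa,\ aE_2aa,\ E_1aE_1a,\ A_1E_1aa\},\\
\mathcal H_{\rm basic}&=\{E_1aaa,\ E_1E_1aa,\ E_2eaa,\ E_1eae,\ E_1aee,\ E_1aea,\ E_1aae,\ E_1A_1ae,\ A_1E_1ae\}.
\end{aligned}$$

**Table 1.** The complexity of vertex deletion for a pattern $w$. In each half, the first applicable row counts. Containment means containment as a subsequence, where arities may be lowered.

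| Inputs | Condition on $w$ | Complexity |
|---|---|---|
| undirected, directed, arbitrary | $w$ or its dual contains a member of $\mathcal H$ | can be NP- or coNP-hard for $k=0$ |
| | contains $aea$ or $aE_1aa$ | in XP, can be W[2]-hard |
| | contains $E_1aa$ or $A_1ee$ | in FPT, not always in para-AC$^{0\uparrow}$ |
| | otherwise | in para-AC$^{0\uparrow}$ |
| basic, for standard $w$ | $w$ or its dual contains a member of $\mathcal H_{\rm basic}$ | can be NP- or coNP-hard for $k=0$ |
| | contains $aea$ | in XP, can be W[2]-hard |
| | $w$ or its dual has the form $A^+EA^*aa$ | open; see Theorem 4.2 |
| | otherwise | in FPT |

The upper half answers the first question completely for three of the four kinds of input. It also yields a classification of model checking: on arbitrary structures, every second-order prefix class lies in AC$^0$, is NL-complete, or is complete for an explicit level of the polynomial hierarchy (Theorem 3.11).

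The lower half shows that the kind of input does matter. The patterns $E^*ae$ and $A^*ea$ are hard when loops are allowed, but they give tractable deletion problems on basic graphs. For existential second-order logic, the question of [2] is thus settled for all four kinds of input. If at least one relation is quantified, deletion is fixed-parameter tractable exactly for the patterns with tractable model checking, assuming $\mathrm P\ne\mathrm{NP}$.

On basic graphs we do not classify interleaved patterns, and one standard family remains open. For that family we prove that every definable class has bounded clique-width, unless it contains all bipartite, all co-bipartite, or all split graphs. This gives tractability for every sentence of the first kind, among them $\phi_{\rm fvs}$.

**Related Work.** Second-order prefix classes were studied over strings by Eiter, Gottlob, and Gurevich [6], and with alternation by Eiter, Gottlob, and Schwentick [7]; see [8] for a survey. Tantau [18] refined the graph dichotomy of [11]. Similar classifications exist for weighted definability [1] and hereditary first-order logic [3].

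Several of our arguments build on [11]: the translation of $E_1e^*aa$ and $Eaa$ into 2-CNF, the saturation problem, its analysis through pure and short mixed cycles, and the use of Thomassen's theorem. Our search tree is that of [2, 9]. The reduction for $A_1E_1aa$ adapts the idea behind the hardness of paths with forbidden transitions [17].

**Organization of this Paper.** Section 2 fixes terminology. Section 3 proves the upper half of Table 1 and the model checking classification. Section 4 treats basic graphs.

## 2 Background in Descriptive and Parameterized Complexity

**Terminology from Finite Model Theory.** Structures are finite, relational, and nonempty, and formulas may use equality. We write $\mathcal A\setminus S$ for the substructure induced by the elements outside $S$. Graphs have a single binary relation $\sim$. Undirected graphs may have loops, and basic graphs may not. The letter $\psi$ always denotes a quantifier-free formula.

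We write $u\preceq w$, and say that $w$ *contains* $u$, if $u$ arises from $w$ by deleting letters and lowering arities. In that case every sentence with pattern $u$ is equivalent to one with pattern $w$. Negating a sentence dualizes its pattern. The letters $A$ and $E$ without an index stand for any arity. A pattern is *hard* if it or its dual contains a member of $\mathcal H$.

**Terminology from Parameterized Complexity.** For FPT, XP, and W[2], see [5]. The class para-AC$^{0\uparrow}$ consists of the problems with unbounded fan-in circuits of size $f(k)n^{O(1)}$ and depth $f(k)$.

**Problem 2.1** (p-vd$(\phi)$ for a fixed sentence $\phi$).

*Instance:* A structure $\mathcal A$ with universe $A$, and a number $k$.
*Parameter:* $k$.
*Question:* Does $\mathcal A\setminus S\models\phi$ hold for some $S\subsetneq A$ with $|S|\le k$?

The class $\text{p-VD}_{\rm arb}(w)$ collects these problems for all $\phi$ with pattern $w$. The indices dir, undir, and basic restrict the inputs. Our algorithms assume $|A|\ge k+2$, since smaller instances can be solved by brute force.

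**Fact 2.2** ([2]). $\text{p-VD}_{\rm arb}(e^*a^*e^*)\subseteq\text{para-AC}^{0\uparrow}$, and $\text{p-VD}_{\rm basic}(aea)$ contains a W[2]-hard problem.

**Fact 2.3** ([11]). The first four patterns of $\mathcal H$ define NP-hard properties of undirected graphs. The first seven patterns of $\mathcal H_{\rm basic}$ define NP-hard properties of basic graphs.

**Fact 2.4** ([14, 16]). It is fixed-parameter tractable to decide whether a 2-CNF becomes satisfiable after deleting at most $k$ variables together with all clauses containing them.

## 3 Undirected Graphs, Directed Graphs, and Arbitrary Structures

These three kinds of input behave alike. We prove the upper bounds for arbitrary structures and the lower bounds for undirected graphs.

**Theorem 3.1 (Complexity Classification).** Let $K\in\{{\rm undir},{\rm dir},{\rm arb}\}$ and let $w$ be any pattern.

1. If $w$ is hard, then $\text{p-VD}_K(w)$ contains a problem that is NP-hard or coNP-hard for $k=0$.
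2. If $w$ is not hard but contains $aea$ or $aE_1aa$, then $\text{p-VD}_K(w)$ lies in XP and contains a W[2]-hard problem.
3. Otherwise $\text{p-VD}_K(w)\subseteq\mathrm{FPT}$. It lies in para-AC$^{0\uparrow}$ iff $w$ contains neither $E_1aa$ nor $A_1ee$.

The theorem is the combination of the following bounds.

**Lemma 3.2 (Detailed Bounds).** Let $w$ be a pattern that is not hard.

1. Model checking for every sentence with pattern $w$ is in NL.
2. If $w$ contains none of $aea$, $E_1aa$, $A_1ee$, then $\text{p-VD}_{\rm arb}(w)\subseteq\text{para-AC}^{0\uparrow}$.
3. If $w$ contains neither $aea$ nor $aE_1aa$, then $\text{p-VD}_{\rm arb}(w)\subseteq\mathrm{FPT}$.
4. Neither $\text{p-VD}_{\rm basic}(E_1aa)$ nor $\text{p-VD}_{\rm basic}(A_1ee)$ lies in para-AC$^{0\uparrow}$.
5. Both $\text{p-VD}_{\rm basic}(aea)$ and $\text{p-VD}_{\rm basic}(aE_1aa)$ contain W[2]-hard problems.
6. Every pattern in $\mathcal H$ defines an NP-hard or coNP-hard property of undirected graphs.

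Item 4 holds because the slices $k=0$ include bipartiteness and its complement, which are not in AC$^0$. We prove the other items below.

### Upper Bounds

**Lemma 3.3 (Normal Forms).** Let the pattern $w$ of $\phi$ be not hard and contain a first-order letter. Then $\phi$ is equivalent to a sentence with the same sequence of first-order quantifiers and one of the following forms, where $\bar Q\bar z$ is a first-order prefix:

- (N1) $\bar Q\bar z\ \bar Q'\bar R\ Qy\ \psi$ with a second-order prefix $\bar Q'\bar R$, if $w$ contains neither $E_1aa$ nor $A_1ee$;
- (N2) $\bar Q\bar z\ \exists R\,\forall x\forall y\,\psi$, if $E_1aa\preceq w$;
- (N3) $\bar Q\bar z\ \forall R\,\exists x\exists y\,\psi$, if $A_1ee\preceq w$.

In (N2) and (N3), $R$ is monadic or $\bar z$ is empty. In (N2), the prefix $\bar Q\bar z$ is existential unless $aE_1aa\preceq w$.

*Proof.* A second-order quantifier directly in front of $\psi$ only chooses finitely many truth values. It can be removed by a case distinction on the equalities among the variables. So we may assume that $w$ ends with a first-order letter.

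Suppose that $w$ contains neither $E_1aa$ nor $A_1ee$. It does not contain $E_1ae$ or $A_1ea$ either. So, apart from the last one, all first-order letters after an $E$ are $e$, and all those after an $A$ are $a$. Hence every second-order quantifier before the second-to-last first-order quantifier has the same kind as all quantifiers between them, and as that quantifier itself. It can therefore be moved past it. This gives (N1).

Now let some $E$ be followed by two letters $a$. As $E_1ae$ and $E_1aaa$ are absent, the first-order letters after it form a word in $e^*aa$. Furthermore:

- There is no other $E$, since $E_1E_1aa$ and $E_1aE_1a$ are absent.
- No $A$ precedes this $E$, since $A_1E_1aa$ is absent.
- No $A$ precedes an $e$, since $A_1ea$ is absent.

So all letters $A$ can be moved to the end and removed, and the letters $e$ after $E$ can be moved in front of it. This gives (N2). If $R$ is not monadic, then $\bar z$ is empty, because $E_2eaa$, $eE_2aa$, and $aE_2aa$ are absent. The form (N3) follows by duality. ∎

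**Lemma 3.4.** Every formula $\chi(\bar z)=\bar Q'\bar R\,\forall y\,\psi$ is equivalent to a universal first-order formula. Dually, $\bar Q'\bar R\,\exists y\,\psi$ is equivalent to an existential one.

*Proof.* Fix the atomic type of a tuple $\bar c$ of values for $\bar z$. For each atomic type of $(\bar c,b)$ with $b\notin\bar c$, count the elements $b$ that realize it. The resulting vector determines whether $\chi(\bar c)$ holds. Indeed, a bijection preserving these types transports the quantified relations and preserves each instance of $\psi$.

The formula $\chi$ is preserved under substructures containing $\bar c$. This is clear for $\forall y\,\psi$, and it survives both kinds of second-order quantifier. So the vectors for which $\chi$ fails form an upward closed set. By Dickson's lemma it has finitely many minimal elements. Reaching one of them is an existential first-order condition. ∎

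**Lemma 3.5.** Let $\chi(\bar z)=\exists R\,\forall x\forall y\,\psi$, where $R$ is monadic or $\bar z$ is empty. From $\mathcal A$ and $\bar c$ one can compute in logarithmic space a constant number of 2-CNFs in variables $X_u$, $u\notin\bar c$, with the following property. For every $S\subsetneq A$ disjoint from $\bar c$, we have $\mathcal A\setminus S\models\chi(\bar c)$ iff one of the formulas is satisfiable after deleting the variables $X_u$ with $u\in S$.

*Proof.* Let $X_u$ stand for $R(u,\dots,u)$.

If $R$ is monadic, build one formula for each choice of $R$ on $\bar c$. Discard choices that violate an instance $\psi(\bar c,u,v)$ with $u,v\in\bar c$. Every other instance is a Boolean function of the variables of those elements among $u,v$ that lie outside $\bar c$. Write it as a conjunction of clauses that each contain *all* these variables. Deleting $u$ or $v$ then removes the whole instance.

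If $\bar z$ is empty and $u\ne v$, the tuples over $\{u,v\}$ that contain both elements occur only in $\psi(u,v)\land\psi(v,u)$. Quantifying their truth values existentially leaves a function of $X_u$ and $X_v$. We encode it, and each $\psi(u,u)$, as before. ∎

**Lemma 3.6.** Items 1 to 3 of Lemma 3.2 hold.

*Proof.* A sentence of the form (N1) is first-order by Lemma 3.4, and its prefix changes only by repetition of the last quantifier. If $aea\not\preceq w$, this prefix lies in $e^*a^*e^*$, and Fact 2.2 applies.

For (N2) and (N3), model checking is in NL by Lemma 3.5, since NL is closed under complement and first-order quantification.

Consider (N2) with $aE_1aa\not\preceq w$. Then $\bar Q\bar z$ is existential. We try all values $\bar c$ and apply Fact 2.4 to the formulas of Lemma 3.5.

Consider (N3) with $aea\not\preceq w$. The sentence is $\exists\bar u\,\forall\bar v\,\chi(\bar u,\bar v)$ with $\chi=\exists\bar v'\,\forall R\,\exists x\exists y\,\psi$. The formula $\chi$ can be evaluated in polynomial time and is preserved under extensions. Try all values $\bar c$ of $\bar u$. If $\chi(\bar c,\bar d)$ fails in the current structure, it fails in every substructure containing $\bar c$ and $\bar d$. So some element of $\bar d$ outside $\bar c$ must be deleted. Branching on this element gives a search tree of constant degree and depth $k$. ∎

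### Lower Bounds

By Facts 2.2 and 2.3, five patterns remain. The first shows that interleaving creates a new source of W[2]-hardness.

**Lemma 3.7.** $\text{p-VD}_{\rm basic}(aE_1aa)$ contains a W[2]-hard problem.

*Proof.* *The formula.* The sentence
$$\forall c\,\exists X\,\forall x\forall y\,\bigl((c\sim x\land c\sim y\land x\sim y)\to(Xx\oplus Xy)\bigr)$$
says that every neighborhood is bipartite.

*The reduction.* We reduce from hitting set with nonempty sets. The elements form an independent set. For each set $F$, use new vertices to build an odd cycle of length at least five through the elements of $F$, with no two elements consecutive. Add a hub adjacent to the whole cycle. We call the cycle and its hub the *wheel* of $F$.

*Correctness.* The neighborhood of a hub is its odd cycle. Every other neighborhood is a disjoint union of paths. So $S$ is a solution iff it meets every wheel. A new vertex lies in only one wheel and can be exchanged for an element of that wheel's set. ∎

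**Lemma 3.8.** The patterns $eE_2aa$ and $aE_2aa$ define NP-hard properties of basic graphs.

*Proof.* Let $c$ be the first variable. Using the two bits $Rcx$ and $Rxc$ as the color of $x\ne c$, the rest of the sentence can say that $G\setminus\{c\}$ is 4-colorable. If $G$ consists of two disjoint copies of $H$, then for every $c$ this holds iff $H$ is 4-colorable. ∎

**Lemma 3.9.** The pattern $E_1aE_1a$ defines an NP-hard property of undirected graphs.

*Proof.* *The formula.* We ask for a set $X$ such that

- distinct adjacent vertices with loops differ with respect to $X$, and
- every loop-free vertex $x$ differs from all its loop-free neighbors, or has all its looped neighbors in $X$.

This has the prefix $\exists X\forall x\exists Y\forall y$, where $Yx$ selects one of the two alternatives.

*The reduction.* Given a 3-CNF, create two adjacent looped vertices for the two literals of each variable. For a clause $\ell_1\lor\ell_2\lor\ell_3$, create a loop-free 7-cycle. Join its vertices, in order, to $\ell_1,\ell_1,\ell_2,\ell_2,\ell_3,\ell_3,\ell_3$.

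*Forward direction.* Put the true literals into $X$. In each 7-cycle choose an edge whose ends are joined to the same true literal, and color the cycle properly except on that edge.

*Backward direction.* The set $X$ defines a truth assignment. Each 7-cycle has an edge whose ends agree with respect to $X$. These ends must use the second alternative, so their literals are true. ∎

The last reduction shows that a single universal set quantifier in front of 2-SAT causes hardness, even though loops provide only one bit per vertex.

**Lemma 3.10.** The pattern $A_1E_1aa$ defines a coNP-hard property of undirected graphs.

*Proof.* *The formula.* Given a set $R$, number the vertices as follows.

| | no loop | loop |
|---|---|---|
| not in $R$ | 1 | 2 |
| in $R$ | 3 | 4 |

An edge between distinct vertices is *active* if the numbers of its ends are consecutive, both 1, or both 4. Let
$$\phi=\forall R\,\exists X\,\forall x\forall y\,\bigl(\mathrm{active}(x,y)\to(Xx\oplus Xy)\bigr).$$
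The sentence fails iff some $R$ makes all edges of an odd cycle active.

*The reduction.* For $i\in\{0,1,2\}$, an *$i$-link* between two loop-free vertices is a path with $i$ new looped inner vertices. From the table we read off:

- A 0-link is active iff both ends are outside $R$.
- A 1-link is active whenever its inner vertex is outside $R$.
- A 2-link is active iff all four of its vertices are in $R$.

Given a 3-CNF, create a loop-free vertex $c_o$ for every literal occurrence $o$. An *$i$-crossing of $o$* consists of two new loop-free vertices, its ends, each joined to $c_o$ by an $i$-link.

Create loop-free vertices $s_0,\dots,s_N$. There is one *section* from $s_{j-1}$ to $s_j$ for each variable and for each clause. A *branch* of a section is a possibly empty sequence of crossings, connected to one another and to the ends of the section by 1-links.

- The section of a variable has one branch for each truth value. It has a 0-crossing of every occurrence that this value makes false.
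- The section of a clause has one branch for each of its occurrences $o$. It has a single 2-crossing of $o$.

Every branch has even length. Finally, join $s_N$ to $s_0$ by a *return path* made of a 1-link, a 0-link, and a 1-link. It has length five.

*Forward direction.* Given a satisfying assignment, choose its branch in each variable section, and the branch of a true occurrence in each clause section. No $c_o$ is used twice. Let $R$ consist of all vertices of the chosen 2-crossings. Then the chosen branches and the return path form an active odd cycle.

*Backward direction.* An active cycle consists of whole links. At a vertex $c_o$ it cannot use both a 0-link and a 2-link. So it consists of whole branches and possibly the return path. If it is odd, it contains the return path, and hence one branch of every section. The variable branches define an assignment. As no $c_o$ is visited twice, the occurrence chosen in each clause is true. ∎

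This completes the proofs of Lemma 3.2 and Theorem 3.1.

### The Exact Complexity of Model Checking

For a pattern $w$, let $w_i$ arise by deleting its first $i-1$ second-order letters. If $w$ is hard, let $i$ be maximal such that $w_i$ is hard. The *level* of $w$ is the number of maximal runs of existential or of universal letters in the sequence of its first $i$ second-order letters.

**Theorem 3.11.** On arbitrary structures, model checking for the sentences with pattern $w$ lies in

1. AC$^0$, if $w$ is not hard and contains neither $E_1aa$ nor $A_1ee$;
2. NL, for every other $w$ that is not hard;
3. $\Sigma^p_j$ or $\Pi^p_j$, if $w$ is hard of level $j$ and its first second-order letter is existential or universal, respectively.

In cases 2 and 3, some sentence with pattern $w$ is complete for the class.

*Proof.* Cases 1 and 2 follow from Lemmas 3.3 to 3.6, and from the fact that $E_1aa$ expresses 2-SAT.

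For the upper bound in case 3, consider the subformula after the $i$th second-order quantifier. Regard its free relation variables as input, and fix its free first-order variables by singleton predicates. It then becomes a sentence with pattern $w_{i+1}$, which can be evaluated in polynomial time. Each run of preceding second-order quantifiers adds one level. First-order quantifiers add none.

For the lower bound, we may assume by duality that the $i$th second-order letter is existential. By the choice of $i$, it is the first second-order letter of a subpattern $h$ that is either $E_1A_1ee$ or one of the first seven members of $\mathcal H$.

Take a quantified 3-CNF with $j$ blocks, the last one existential. Encode variables and clauses as elements, with relations for the blocks and the occurrences. One set quantifier from each of the first $j-1$ runs supplies the values of the corresponding block. These values are then quantifier-free definable. It remains to say with pattern $h$ that they extend to a satisfying assignment.

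For the seven existential patterns, the first relation quantified in $h$ supplies the last block.

- With $E_1ae$, each clause asks for a variable that satisfies it.
- With $E_1aaa$, the clauses are checked as ternary relations.
- With $E_1E_1aa$ and $E_1aE_1a$, two bits at a clause select a literal that must be true.
- With the three patterns involving $E_2$, we do the same using the bits $Rxx$ and $Rcx$. A predicate fixes the extra variable $c$ to a dummy element.

For $E_1A_1ee$, use the negated sentence and the graph of Lemma 3.10. For each variable $v$ of an earlier block, route both of its branches through the element $v$. The branch for value $b$ does this by two edges of a new kind, which are active iff $v$ has value $b$. An odd active cycle must then choose the given value of $v$. ∎

## 4 Basic Graphs

Without loops, the matrix of a sentence cannot distinguish two kinds of input vertices. This moves the frontier. Call a standard pattern *exceptional* if it or its dual has the form $A^+EA^*aa$.

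**Theorem 4.1 (Complexity Classification for Basic Graphs).** Let $w$ be a standard pattern.

1. If $w$ or its dual contains a member of $\mathcal H_{\rm basic}$, then $\text{p-VD}_{\rm basic}(w)$ contains a problem that is NP-hard or coNP-hard for $k=0$.
2. Otherwise, if $aea\preceq w$, then $\text{p-VD}_{\rm basic}(w)$ lies in XP and contains a W[2]-hard problem.
3. Otherwise, if $w$ is not exceptional, then $\text{p-VD}_{\rm basic}(w)\subseteq\mathrm{FPT}$.

**Theorem 4.2 (Exceptional Patterns).** Let $\phi$ have a pattern in $A^*EA^*aa$. Suppose that $\phi$ fails on some bipartite graph, on some co-bipartite graph, and on some split graph. Then its basic models have bounded clique-width, and vertex deletion to $\phi$ and to $\neg\phi$ is fixed-parameter tractable on basic graphs.

Theorem 4.1 needs two bounds beyond those of Section 3.

**Lemma 4.3 (Detailed Bounds).**

1. $\text{p-VD}_{\rm basic}(E^*ae)$ and $\text{p-VD}_{\rm basic}(A^*ea)$ lie in FPT.
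2. The patterns $E_1A_1ae$ and $A_1E_1ae$ define NP-hard properties of basic graphs.

*Proof of Theorem 4.1 from Lemma 4.3.* Item 1 follows with Fact 2.3, so assume that it does not apply. If $w$ is not hard, Lemma 3.2 gives the claim, since a standard pattern cannot contain $aE_1aa$. Let $w$ be hard.

If $E_1ae\preceq w$, then avoiding $\mathcal H_{\rm basic}$ forces $w\in E^*ae$. Dually, $A_1ea\preceq w$ forces $w\in A^*ea$. Otherwise, up to duality, $A_1E_1aa\preceq w$. Then $w$ has no letter $e$, exactly two letters $a$, and exactly one $E$. So it is exceptional. ∎

### Upper Bounds

All graphs are now basic. The *sign* of a pair of distinct vertices is $+$ if they are adjacent and $-$ otherwise. A *signed cycle* is a cyclic sequence of distinct vertices, and it *spells* the signs of its consecutive pairs. A walk or cycle is *mixed* if it uses both signs.

A *flipped $H_t$* has sides $A=\{a_1,\dots,a_t\}$ and $B=\{b_1,\dots,b_t\}$, each a clique or an independent set. Between the sides it is a half-graph or its complement. After reversing the indices if necessary, $a_ib_j$ is positive for $i<j$ and negative for $i>j$.

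A *flipped $tP_t$* starts from $t$ disjoint paths on $t$ vertices, whose $p$th vertices form *layer* $p$. Adjacency is then complemented inside some layers and between some pairs of layers.

**Fact 4.4** (Mählmann [13]). Suppose that for some $t$, no graph of a class has an induced flipped $H_t$ or flipped $tP_t$. Then the class has bounded shrub-depth, and hence bounded clique-width [10].

**Fact 4.5** (Thomassen [19]). Let $J$ be planar with maximum degree at most three, and let $M\ge1$. Every graph of sufficiently large treewidth contains a subdivision of $J$ in which each edge becomes a path of length divisible by $M$.

**Lemma 4.6.** If a monadic second-order sentence $\phi$ has basic models of bounded clique-width, then vertex deletion to $\phi$ and to $\neg\phi$ is fixed-parameter tractable on basic graphs.

*Proof.* If some $G\setminus S$ with $|S|\le k$ is a model, the clique-width of $G$ is bounded in terms of $k$. The algorithm of Oum and Seymour [15] either shows that this bound is exceeded, which decides both problems, or finds an expression of width bounded in $k$. In the second case we apply monadic second-order model checking [4]. ∎

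The next lemma is used for both Lemma 4.3 and Theorem 4.2. In a flipped $tP_t$, let $g(p,q)$ be the common sign of those pairs from layers $p$ and $q$ that are not edges of the original paths.

**Lemma 4.7.** Consider a flipped $tP_t$.

1. Let $J$ be a simple graph with signed edges and at most $t$ vertices. Let $h$ assign a layer to each vertex, and call an edge $uv$ *unusual* if its sign is not $g(h(u),h(v))$. Suppose that unusual edges join consecutive layers, and that no vertex has two unusual edges to the same layer. Then $J$ has a sign-preserving embedding with each $v$ in layer $h(v)$, using at most $|V(J)|$ paths.
2. Let $v_0\dots v_{\ell-1}$ be a cycle with $\ell\ge3$, in which $v_iv_{i+1}$ has sign $\sigma_i$. Call a layer $p$ with $\ell\le p\le t-\ell$ *good* if $\sigma_i=g(p+i,\,p+i+1-\ell)$ for some $i$, and *bad* otherwise.
   - If $p$ is good, there is an assignment as in item 1 with $h(v_0)=p$ in which no vertex has two edges to the same neighboring layer.
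   - If $p$ and $p+d$ are bad, then the word $\sigma_0\dots\sigma_{\ell-1}$ has period $d$.

*Proof.* In item 1, each component of unusual edges is a path running monotonically through the layers. Place each component, including single vertices, on its own path of $tP_t$.

In item 2, for a good $p$ let $h(v_j)=p+j$ for $j\le i$ and $h(v_j)=p+j-\ell$ for $j>i$. The edge $v_iv_{i+1}$ is not unusual, and the other edges form a monotone path. If $p$ and $p+d$ are bad, then both $\sigma_i$ and $\sigma_{i+d}$ are opposite to $g(p+i+d,\,p+i+d+1-\ell)$. ∎

We turn to $E^*ae$. A *pattern graph* $P$ is a digraph with signed arcs, whose vertices are called colors. A graph is *saturable* if its vertices can be colored so that every $x$ has a *witness* $y\ne x$: a vertex such that $P$ has an arc from the color of $x$ to the color of $y$ with the sign of $xy$. A *$P$-cycle* is a signed cycle on at least two vertices that spells a closed walk of $P$.

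**Fact 4.8** ([11], see also [18]). For every sentence with a pattern in $E^*ae$ there is a pattern graph such that, among basic graphs with at least two vertices, the models are exactly the saturable graphs.

Fix a closed walk of $P$ with signs $\sigma_0,\dots,\sigma_{n-1}$. A *partial saturation* assigns positions in $\mathbb Z_n$ to some vertices, so that each vertex at position $i$ has sign $\sigma_i$ to some vertex at position $i+1$. The *type* of a vertex at position $i$ is $\sigma_{i-1}$. If an unassigned vertex $v$ has sign $\mathrm{type}(z)$ to an assigned vertex $z$, we can *attach* $v$ to $z$ by giving it the preceding position. We call $v$ *free* if it can receive every position in this way.

**Lemma 4.9.** If $P$ has a mixed closed walk whose signs do not alternate, then the unsaturable graphs have bounded clique-width.

*Proof.* Use this walk, and let $G$ be unsaturable. Every partial saturation has a *blocker*, an unassigned vertex whose sign to each assigned $z$ is opposite to $\mathrm{type}(z)$. To find one, attach vertices as long as possible and take a vertex that remains.

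*Claim: no partial saturation has $2n$ free vertices.* Otherwise take one with a largest domain, and a set $F$ of $2n$ free vertices. We can give the vertices of $F$ any types. Taking blockers, we see that every vector of signs to $F$ is realized by a vertex outside $F$ and the domain. Now assign the $n$ positions to $n$ vertices of $F$. At least $2^n\ge2n$ unassigned vertices have exactly the signs needed to attach to all of these. They are free for a partial saturation with a larger domain, a contradiction.

By Fact 4.4, it suffices to find $2n$ free vertices whenever $G$ contains a large flipped $H_t$ or $tP_t$. All cycles below spell the closed walk twice.

*A flipped $H_t$ with two independent sides.* Let a cycle change sides exactly at its positive pairs, of which there is an even number. It embeds with its indices in $A$ below its indices in $B$. Embed it and its copy with the sides exchanged, once at small indices and once at large indices. Every position then occurs in $B$ both at a small and at a large index. So every $a_i$ with an intermediate index is free. Two cliques are handled by exchanging the signs.

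*A flipped $H_t$ with one clique.* By symmetry, let $A$ be the clique. Since the signs do not alternate, we can start a cycle at a vertex that has the same type as its predecessor. Embed the cycle with decreasing indices, placing type $+$ in $A$ and type $-$ in $B$. For each embedded $z$, every vertex of larger index has sign $\mathrm{type}(z)$ to $z$. The closing pair lies within one side, so its sign is correct too. Hence the embedding is valid, and all vertices of larger index are free.

*A flipped $tP_t$.* Wherever we start the cycle, its word has neither period 1 nor period 2. By Lemma 4.7, at most one of three consecutive layers is bad for a given start. So for any two positions, some vertex $z$ lies at the first position on one cycle and at the second position on another. Choose the positions with opposite types, and call the two cycles a *switch at $z$*.

Take $N$ disjoint switches at $z_1,\dots,z_N$, such that their first cycles give $z_1,\dots,z_n$ all $n$ positions. Selecting one cycle of each switch produces any types on $z_1,\dots,z_N$. So blockers realize all vectors of signs to these vertices. Now select all first cycles. At least $2^{N-n}-2nN$ vertices are free, which is at least $2n$ for large $N$. ∎

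**Lemma 4.10.** Suppose that all mixed closed walks of $P$ alternate. If $G$ has a mixed $P$-cycle, then $G$ is saturable and has a mixed $P$-cycle of length bounded in terms of $P$.

*Proof.* The cycle $Z$ gives a partial saturation. Traversing it backwards gives a second one in which all types are reversed. Let $U$ and $U'$ be their sets of blockers, and assume by symmetry that $|U|\le|U'|$.

Use the first partial saturation. Every other vertex outside $U$ can be attached to $Z$, and the vertices of $U'$ are free. Match each $u\in U$ to its own $u'\in U'$. Give $u'$ the sign of $uu'$ as its type, and attach $u$ to $u'$. This saturates $G$.

For the length, let $m$ be the period of the strong component of $P$ used by $Z$. All closed walks in this component alternate. Choose a multiple $\ell\ge4$ of $m$ such that every multiple of $m$ from $\ell$ on is the length of such a walk.

If $Z$ has more than $(m+1)\ell$ vertices, take $m$ disjoint subpaths with $\ell$ vertices each. The pair formed by the ends of a subpath either closes it to an alternating cycle of length $\ell$, or can replace it in $Z$ without destroying alternation. If the latter holds for all $m$ subpaths, replacing them all shortens $Z$ by $m(\ell-2)$. Either way we obtain a shorter mixed $P$-cycle. ∎

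*Proof of Lemma 4.3, item 1.* By Fact 4.8, we must make a graph saturable or unsaturable. Saturability is a monadic second-order property. In each of the following cases the unsaturable graphs have bounded clique-width, so Lemma 4.6 solves both problems.

(a) *$P$ has a mixed closed walk that does not alternate.* This is Lemma 4.9.

(b) *$P$ has a positive and a negative closed walk.* A connected graph of large treewidth has a positive $P$-cycle by Fact 4.5, and all other vertices can be attached along edges. The same holds for complements. A graph or its complement is connected, so an unsaturable graph or its complement has bounded treewidth.

(c) *From the head of a negative arc, a positive walk of length $d\ge0$ leads to a positive closed walk.* By Fact 4.5, a graph of large treewidth contains a cycle whose length is a multiple of that of the closed walk, with a pendant path of length greater than $d$. Extend the path as far as possible, and let $z$ be its end. Color $z$ with the head of the negative arc, and follow the two walks along the path and around the cycle. All uncolored vertices are non-neighbors of $z$ and can use it as their witness.

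Suppose that none of these cases applies, also with the signs exchanged. After possibly complementing, $P$ has no negative closed walk, and no walk containing a negative arc leads to a positive closed walk. Following witnesses always ends in a $P$-cycle. With Lemma 4.10, a graph is therefore saturable iff

> it has a mixed $P$-cycle, or each of its components has a positive $P$-cycle.

*Making $G$ saturable.* If $G$ has a mixed $P$-cycle, accept. Otherwise we must delete exactly the components without a positive $P$-cycle, and some component must remain. If $P$ has a positive closed walk, these components have treewidth less than a constant $t$ by Fact 4.5. So they can be recognized in polynomial time.

*Making $G$ unsaturable.* Branch on mixed $P$-cycles of bounded length until none remains. If $P$ has no positive closed walk, we are done. Otherwise, for each vertex $v$, we seek a set $S\not\ni v$ such that the component $C$ of $v$ in $G\setminus S$ has no positive $P$-cycle. We may assume that $G$ is connected.

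Let $r=t+k$. The standard treewidth approximation [5, Section 7.6] has two outcomes. It may find a decomposition of width at most $4r+4$, in which case Courcelle's theorem applies. Otherwise it finds a set $X$ of $3r+4$ vertices such that no partition of $X$ into two parts of size at most $2r+2$ can be separated by $r+1$ vertices. Graphs of treewidth at most $r$ have no such set.

We claim that $X\not\subseteq C\cup S$. The graph on $C\cup S$ in which $S$ is made a clique has treewidth at most $r$, and each of its separators also separates in $G$. So $S$ separates $v$ from some $x\in X\setminus S$.

Let $S_0\subseteq S$ be a minimal $x$–$v$ separator. There is an important $x$–$v$ separator $S_1$ with $|S_1|\le|S_0|$ that leaves at least the same vertices reachable from $x$ [5, Chapter 8]. Every vertex of $S_0\setminus S_1$ is reachable from $x$ in $G\setminus S_1$. Hence replacing $S_0$ by $S_1$ can only shrink $C$.

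There are at most $4^k$ important separators of size at most $k$ for each $x$, and they can be listed in FPT time. They are nonempty because $G$ is connected. We branch on $x$ and $S_1$, and recurse with a smaller budget. ∎

### Lower Bounds

*Proof of Lemma 4.3, item 2.* *The formulas.* Let $\chi=\forall x\exists y\,(x\sim y\land(Xy\leftrightarrow Yx))$, and put $\phi_1=\exists X\forall Y\chi$ and $\phi_2=\forall Y\exists X\chi$. Then $\phi_1$ implies $\phi_2$. The sentence $\phi_1$ asks for a partition into two total dominating sets, a known NP-hard problem [12]. One reduction handles both sentences.

*The reduction.* We reduce from set splitting, where we may assume that every element lies in some set. For each set $F$, add two vertices $F'$ and $F''$ adjacent to the elements of $F$.

*Forward direction.* Let $X$ consist of a splitting set and all vertices $F'$. Every vertex has a neighbor in $X$ and a neighbor outside $X$, so $\phi_1$ holds.

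*Backward direction.* If $\phi_2$ holds, let $Y$ consist of all vertices $F'$. The resulting $X$ splits every $F$. ∎

### The Exceptional Patterns

*Proof of Theorem 4.2.* Let $\mathcal C$ be the class of basic models of $\phi$. It is hereditary, and we may ignore the one-vertex graph.

*Labelings.* Remove the inner letters $A$ as in Lemma 3.3. For each choice of the outer relations, Lemma 3.5 gives a 2-CNF with one variable per vertex. We merge each constraint on a single vertex into the constraints on the pairs containing it.

If the outer relations are monadic, they amount to a labeling of the vertices by a finite set $\Sigma$. The clauses on a pair depend only on its sign and its two labels, and

> $G\in\mathcal C$ iff the 2-CNF is satisfiable for every labeling.

Higher arities give the same description. An unsatisfiable 2-CNF has two simple implication paths, from a literal to its negation and back. The pairs they use form a graph of maximum degree at most eight. Color it with 65 colors so that vertices at distance at most two differ. Let the label of $v$ record its color, the outer relations on $\{v\}$, and, for each color, the outer relations on $\{v,u\}$ for the neighbor $u$ of that color. A pair receives clauses only if its colors differ and its two records agree. Every labeling then gives a subformula of one of the original 2-CNFs, and every contradiction is captured by some labeling.

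In particular, $\mathcal C$ is monadic second-order definable. By Lemma 4.6, it remains to bound its clique-width.

*The template.* A *state* is a label together with a truth value, and $\bar s$ is $s$ with the other truth value. Draw an arc $s\to s'$ with sign $\sigma$ if pairs of sign $\sigma$ with these labels carry the corresponding implication. Then $\bar s'\to\bar s$ is an arc with the same sign.

Call a strong component *critical* if it contains some $s$ together with $\bar s$. It is then closed under $s\mapsto\bar s$. Every contradictory closed walk of implications maps into a critical component.

Conversely, suppose that two signed cycles of $G$ meet in exactly one vertex, and that from this vertex they spell walks $s\to^*\bar s$ and $\bar s\to^*s$. Labeling the cycles along these walks shows $G\notin\mathcal C$. We call this a *figure eight*.

**Claim 4.11.** If $\mathcal C$ contains a sufficiently large flipped $H_t$, then it contains all bipartite, all co-bipartite, or all split graphs.

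*Proof.* Divide the indices into blocks of length $|\Sigma|$. In each block use every label once on each side, and take a satisfying assignment. Two blocks receive the same maps $\alpha,\beta\colon\Sigma\to\{0,1\}$ on their sides $A$ and $B$.

In these two blocks, every pair of labels occurs within $A$, within $B$, and with both signs between $A$ and $B$. Now take any labeled graph that has a partition into two sets with the inner signs of $A$ and $B$. Using $\alpha$ on the first set and $\beta$ on the second satisfies all its clauses. ∎

**Claim 4.12.** If $\mathcal C$ contains arbitrarily large flipped $tP_t$, and some critical component has arcs of both signs, then $\mathcal C$ contains all split graphs.

*Proof.* Let $K$ be any such component. It has a state $s$ with a positive incoming arc and a negative outgoing arc. So it has a walk $W_1$ from $s$ to $\bar s$ that starts and ends with $-$, and a walk $W_2$ from $\bar s$ to $s$ that starts and ends with $+$. We choose both with length at least five, and so that they contain every two-arc walk of $K$.

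Regard both walks as signed cycles and apply Lemma 4.7. No layer is good for both. Otherwise the two assignments combine to a figure eight, since any two edges from the common vertex to the same neighboring layer have different signs.

Neither word has period 1, so two consecutive layers are never bad for the same walk. Hence some layers $p$ and $p+2$ are bad for the same walk. That walk has period 2, so its signs alternate. Thus *all* walks in $K$ alternate, and $W_1$ and $W_2$ have odd length.

Suppose next that layers $p$ and $p+1$, with $p\ge2$, have the same inner sign $\sigma$. Assign layers along the two walks as follows:
$$\begin{aligned}
\text{the walk starting with }\sigma&:\quad p,\ p+1,\ p,\ p,\ p-1,\ p,\ \dots,\ p-1,\ p;\\
\text{the other walk}&:\quad p,\ p+1,\ p+1,\ p,\ p-1,\ p,\ \dots,\ p-1,\ p.
\end{aligned}$$
Both edges inside a layer have sign $\sigma$. Any two edges from one vertex to the same neighboring layer have different signs. So Lemma 4.7 again gives a figure eight, which is impossible.

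Hence $\mathcal C$ contains arbitrarily large cliques and independent sets. A critical component with only one sign would give a figure eight in one of them. So all critical components have both signs, and by the above all of them alternate.

Consider a labeled split graph and a critical component. Within the component, all arcs leaving a state $s$ have the same sign, and those leaving $\bar s$ have the opposite sign. Declare a literal with state $s$ true if this sign is $-$ and its vertex lies in the clique, or if the sign is $+$ and its vertex lies in the independent set. Exactly one of two complementary literals is true. Implications within the component preserve truth. So there is no contradictory closed walk. ∎

**Claim 4.13.** Let $K$ be a critical component with only positive arcs. Then $\mathcal C$ has bounded treewidth, or no contradictory closed walk in a bipartite graph maps into $K$.

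*Proof.* Let $m$ be the period of $K$, and let $\theta\colon K\to\mathbb Z_m$ increase by one along every arc. By the symmetry of the arcs, $\theta(s)+\theta(\bar s)$ is a constant $c$.

If $m$ is even and $c$ is odd, every walk from a state $s$ to $\bar s$ has odd length. It cannot follow a closed walk of a bipartite graph.

Otherwise $2\theta(s)=c$ for some $s$, so $\theta(s)=\theta(\bar s)$. For a suitable $M$, there are walks $\bar s\to^*s$, $s\to^*s$, and $s\to^*\bar s$ of every positive length divisible by $M$. By Fact 4.5, a graph of large treewidth contains two disjoint cycles joined by a path, all three with lengths divisible by $M$. Label them along these three walks. The first cycle forces $s$ at one end of the path, the path carries it to the other end, and the second cycle refutes it there. ∎

Now suppose that $\mathcal C$ has unbounded clique-width. By Fact 4.4 and Claim 4.11, it contains arbitrarily large flipped $tP_t$. By Claim 4.12, every critical component has only one sign.

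Both signs cannot occur, since $\mathcal C$ would then omit a clique and an independent set, and would be finite by Ramsey's theorem. If all critical components are positive, Claim 4.13 shows that $\mathcal C$ contains all bipartite graphs. If all are negative, then by complementation it contains all co-bipartite graphs. Both contradict the assumption. ∎

## 5 Conclusion

On undirected graphs, directed graphs, and arbitrary structures, we classified vertex deletion and model checking for every quantifier pattern of second-order logic. Beyond the first-order cases, only two mechanisms give fixed-parameter tractability: deleting variables from a 2-CNF, and a search tree over a property preserved under extensions. W[2]-hardness with tractable model checking has exactly two minimal causes, $aea$ and $aE_1aa$. On basic graphs, the patterns $E^*ae$ and $A^*ea$ are tractable as well, so the frontier now depends on the kind of input.

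The main open case is the family $A^+EA^*aa$ on basic graphs, together with its dual. By Theorem 4.2, only sentences that hold in all bipartite, all co-bipartite, or all split graphs remain. For these we do not know in general whether model checking is polynomial. Claim 4.13 suggests that the bipartite case depends on the lengths of odd cycles modulo a constant, and hence on the theory of group-labeled graphs. It would also be natural to classify the interleaved patterns on basic graphs, and to ask whether the levels in Theorem 3.11 are already attained on graphs.
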